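\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\FQ}{\F_Q}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\St}{\,:\,}
\DeclareMathOperator{\PG}{PG}

\title{Small Strong Blocking Sets from Pencils of Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfarano, Borello and Neri bounded the minimum size of a strong blocking set by showing that short outer minimal codes exist. We give a short geometric proof of their existence theorem and of the resulting bounds, for all fields and all extension degrees. It rests on one observation: if the field reduction of a set of points is not a strong blocking set over $\Fq$, then the set lies on $q$ hyperplanes of a pencil. The proof uses only linear algebra and a union bound, and it covers odd dimensions without any loss.
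\end{abstract}

\maketitle

\section*{Introduction}

A set of points of $\PG(k-1,q)$ is a \emph{strong blocking set} if each hyperplane is generated by the points of the set that it contains. The notion goes back to work on saturating sets \cite{davydov}. By \cite{ABNgeo,tang}, the least size $m(k,q)$ of such a set is also the least length of a $k$-dimensional minimal code over $\Fq$, and it is known that $m(k,q)\geq (q+1)(k-1)$; see \cite{ABNR} and the survey \cite{scotti}.

The best general upper bounds are nonconstructive. Chabanne, Cohen and Patey \cite{CCP} obtained one of order $kq\log q$, and H\'eger and Nagy \cite{HN} removed the logarithm by choosing random lines. Alfarano, Borello and Neri \cite{ABN} then introduced \emph{outer strong blocking sets} and \emph{outer minimal codes}. They proved in \cite[Theorems 4.9 and 4.10]{ABN} that an $[N,K]_{q^h}$ outer minimal code exists, and that $m(Kh,q)\leq N\cdot m(h,q)$, as soon as
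\begin{equation}\label{eq:ABN}
N\geq \frac{2Kh}{\log_q(1/\beta)},\qquad\text{where}\qquad \beta:=\frac{q^{h+1}-q+1}{q^{2h}}.
\end{equation}
They deduce this from a sufficient condition involving Gaussian coefficients. The bound on $m(k,q)$ given by $h=2$ was found independently by Bishnoi, D'haeseleer, Gijswijt and Potukuchi \cite{BDGP}, and according to \cite[Remark 4.12]{ABN} it can also be extracted from \cite{HN}. For $q=3$, Della Fiore and Dalai \cite{DD} reach the same asymptotic rate with the method of K\"orner and Marton \cite{KM}. The theory was recently extended to additive codes in \cite{AL}.

In this paper we prove both theorems of \cite{ABN}, including the Gaussian condition, directly from the definition of a strong blocking set. We show that each obstruction to being an outer strong blocking set confines all the points to $q$ hyperplanes of a pencil. Modulo the axis of the pencil, these hyperplanes are $q$ lines through the origin of the plane $\F_{q^h}^2$, and $\beta$ is just the fraction of the plane that they cover. There are fewer than $q^{2Kh-1}$ obstructions, so \eqref{eq:ABN} follows by choosing the points at random. In particular, we get
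\[
m(k,q)\leq \left\lceil \frac{2k-1}{\log_q\left(\frac{q^4}{q^3-q+1}\right)}\right\rceil\cdot(q+1)
\]
for every $k\geq 2$, whereas \cite{ABN} has $2k$ in the numerator and $k$ even. The union bound is the classical one of \cite{CCP,HN,ABN,BDGP}, and the leading term is unchanged. The simplification lies in what comes before it: we need neither the theory of concatenated codes used in \cite{ABN} nor the enumeration of subspaces used in \cite{HN,BDGP}.

\bigskip
\paragraph{\textbf{Outline}} Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:pencils} contains the geometric lemma. In Section \ref{sec:bounds} we derive the bounds and compare the argument with the earlier ones.

\bigskip
\paragraph{\textbf{Notation}} We fix a prime power $q$ and an integer $h\geq 1$, and we write $Q:=q^h$, so that $\beta=(1+q(Q-1))/Q^2<1$. We set $[n]:=\{1,\ldots,n\}$. Dimensions are vector space dimensions, and a subspace is identified with its set of projective points. Families of points or subspaces may contain repetitions. The Gaussian coefficient over $\FQ$ is denoted by $\binom{N}{K}_Q$.

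\section{Preliminaries}\label{sec:prelim}

This section collects the definitions and two of their immediate consequences.

\subsection{Strong Blocking Sets}

\begin{definition}
A set $\mB\subseteq\PG(k-1,q)$ is a \textbf{strong blocking set} if $\mB\cap H$ spans $H$ for each hyperplane $H$.
\end{definition}

For $k\geq 2$ such a set spans the whole space. We require this for $k=1$ as well, so that $m(1,q)=1$. Note that $m(2,q)=q+1$.

\begin{definition}
A \textbf{flag} of an $\Fq$-space of dimension $k\geq 2$ is a pair $(\Lambda,H)$, where $H$ is a hyperplane of the space and $\Lambda$ is a hyperplane of $H$. A set of points \textbf{blocks} the flag if it meets $H\setminus\Lambda$.
\end{definition}

A subset of $H$ spans $H$ exactly when it lies in no hyperplane of $H$. Hence \emph{a set is a strong blocking set if and only if it blocks every flag}, as noted in \cite[Section 3.1]{HN}. The number of flags is
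\begin{equation}\label{eq:flags}
\Phi(k):=\frac{q^k-1}{q-1}\cdot\frac{q^{k-1}-1}{q-1}<q^{2k-1}.
\end{equation}

The next fact is the idea of \cite[Proposition 4.5]{ABNR}, applied to a single flag. It is needed only for $h>2$.

\begin{lemma}\label{lem:inner}
If a subspace $U$ blocks a flag $(\Lambda,H)$, then so does every strong blocking set $\mB$ of $U$.
\end{lemma}

\begin{proof}
The space $U\cap H$ is $U$ or a hyperplane of $U$, so it is spanned by points of $\mB$. It is not contained in $\Lambda$, so one of these points is outside $\Lambda$.
\end{proof}

\subsection{Outer Strong Blocking Sets and Outer Minimal Codes}

Let $V:=\FQ^K$. Regarding $V$ as an $\Fq$-space of dimension $Kh$ turns each point $\FQ v$ of $\PG(K-1,Q)$ into an $h$-dimensional subspace, called its \textbf{field reduction}. Flags of $V$ are always taken over $\Fq$.

\begin{definition}[\cite{ABN}]\label{def:outer}
Nonzero vectors $v_1,\ldots,v_N\in V$ define an \textbf{outer strong blocking set} if $\FQ v_1\cup\cdots\cup\FQ v_N$ is a strong blocking set in $\PG(Kh-1,q)$. They then span $V$, so the matrix with columns $v_1,\ldots,v_N$ generates an $[N,K]_Q$ code, which is called \textbf{outer minimal}.
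\end{definition}

The descriptions of outer minimal codes by codewords and by concatenation are recovered in Remark \ref{rem:codes}. For $K=1$ any nonzero vector defines an outer strong blocking set, so from now on we assume $K\geq 2$.

\section{Field Reduction and Pencils of Hyperplanes}\label{sec:pencils}

Here we locate the points whose field reduction fails to block a given flag. Looking at the hyperplanes through $\Lambda$ is a familiar step; see \cite[Lemma 12]{FS}, \cite[Section 4]{HN} and \cite[Lemma 4.3]{ABN}. We carry this pencil from $\Fq$ up to $\FQ$.

\begin{lemma}\label{lem:pencil}
For every flag $(\Lambda,H)$ of $V$ there are an $\FQ$-subspace $Z$ of codimension $2$ and $q$ distinct $\FQ$-hyperplanes $\Pi_1,\ldots,\Pi_q$ through $Z$ with the following property: if $\FQ v$ does not block $(\Lambda,H)$, then $v\in\Pi_1\cup\cdots\cup\Pi_q$.
\end{lemma}

\begin{proof}
Let $H_1,\ldots,H_q$ be the $\Fq$-hyperplanes through $\Lambda$ other than $H$. If $\FQ v$ misses $H\setminus\Lambda$, then so does $\FQ v+\Lambda$. This space is then neither $H$ nor $V$, so it is contained in some $H_j$.

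For an $\Fq$-subspace $W$, let $W^\circ:=\{v\in V\St \FQ v\subseteq W\}$ be the largest $\FQ$-subspace inside $W$. If $\gamma_1,\ldots,\gamma_h$ is an $\Fq$-basis of $\FQ$, then
\[
\Lambda^\circ=\gamma_1^{-1}\Lambda\cap\cdots\cap\gamma_h^{-1}\Lambda
\]
has codimension at most $2h$ over $\Fq$, that is, at most $2$ over $\FQ$. Choose $Z\subseteq\Lambda^\circ$ of codimension $2$ over $\FQ$. Each $H_j^\circ$ is a proper $\FQ$-subspace containing $Z$. Therefore $q$ of the $Q+1$ hyperplanes over $\FQ$ through $Z$ suffice to cover $H_1^\circ\cup\cdots\cup H_q^\circ$.
\end{proof}

In the plane $V/Z\cong\FQ^2$, the hyperplanes $\Pi_1,\ldots,\Pi_q$ become $q$ lines through the origin. Their union $X$ has size
\begin{equation}\label{eq:X}
|X|=1+q(Q-1)=\beta Q^2.
\end{equation}

\begin{example}
For $K=2$ the $\Pi_j$ are points, so any $q+1$ distinct points of $\PG(1,Q)$ form an outer strong blocking set. For $q=2$ this is the three-point example of \cite[Remark 4.8]{ABN}.
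\end{example}

\section{Upper Bounds on the Size of Outer Strong Blocking Sets}\label{sec:bounds}

We now choose the points at random and apply Lemma \ref{lem:pencil} to each flag.

\subsection{Existence Results}

The following statement contains \cite[Theorem 4.9]{ABN}. Condition (a) is implied by \eqref{eq:ABN}, and it is all that the bounds on $m(k,q)$ require. Condition (b) is the Gaussian condition of \cite{ABN}.

\begin{theorem}\label{thm:outer}
There is an outer strong blocking set of $N$ points in $\PG(K-1,Q)$, and hence an $[N,K]_Q$ outer minimal code, under either of the following conditions:
\begin{itemize}
\item[(a)] $\displaystyle N\geq \frac{2Kh-1}{\log_q(1/\beta)}$;
\item[(b)] $N\geq K$ and $\displaystyle \binom{N-2}{K-2}_Q\cdot S<\binom{N}{K}_Q$, where $\displaystyle S:=\sum_{i=1}^N\binom{N}{i}(Q-1)^i(q^i-q)$.
\end{itemize}
\end{theorem}

\begin{proof}
Say that a flag is \emph{missed} by $v_1,\ldots,v_N\in V$ if no $\FQ v_i$ blocks it. It suffices to find vectors that miss no flag, since a zero vector blocks nothing and may be replaced by any other vector. By Lemma \ref{lem:pencil}, a given flag is missed only if the images of all the $v_i$ in the corresponding plane $V/Z$ lie in $X$.

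\smallskip
\noindent\underline{(a)} Choose $v_1,\ldots,v_N$ independently and uniformly. By \eqref{eq:X}, each flag is missed with probability at most $\beta^N$. By \eqref{eq:flags}, some flag is missed with probability at most
\[
\Phi(Kh)\,\beta^N<q^{2Kh-1}\beta^N\leq 1.
\]

\smallskip
\noindent\underline{(b)} This time choose $(v_1,\ldots,v_N)$ uniformly among the tuples spanning $V$. Its image is uniform among the $(Q^N-1)(Q^N-Q)$ tuples spanning $V/Z$, because every $2\times N$ matrix of rank $2$ has the same number of extensions to a $K\times N$ matrix of rank $K$. A tuple in $X^N$ spans $V/Z$ unless it lies on one of the $q$ lines forming $X$. So the number of spanning tuples in $X^N$ is
\[
\bigl(1+q(Q-1)\bigr)^N-1-q(Q^N-1),
\]
which equals $S$ by the binomial theorem. Since $q^{Kh-1}\leq Q^K/2\leq Q^K-Q$, we have $\Phi(Kh)\leq (Q^K-1)(Q^K-Q)$. Hence some flag is missed with probability at most
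\[
\frac{(Q^K-1)(Q^K-Q)}{(Q^N-1)(Q^N-Q)}\cdot S=\frac{\binom{N-2}{K-2}_Q}{\binom{N}{K}_Q}\cdot S<1.\qedhere
\]
\end{proof}

Over the base field, this gives \cite[Theorem 4.10]{ABN}, with bounds that hold in every dimension.

\begin{theorem}\label{thm:m}
Let $k\geq 2$ and $N:=\left\lceil (2k-1)/\log_q(1/\beta)\right\rceil$. If $h$ divides $k$, then $\PG(k-1,q)$ has a strong blocking set which is a union of $N$ subspaces of projective dimension $h-1$. Whether or not $h$ divides $k$, we have
\[
m(k,q)\leq N\cdot m(h,q).
\]
In particular,
\[
m(k,q)\leq \left\lceil \frac{2k-1}{\log_q\left(\frac{q^4}{q^3-q+1}\right)}\right\rceil\cdot(q+1).
\]
\end{theorem}

\begin{proof}
Suppose that $h$ divides $k$. The first assertion is trivial for $k=h$, and it is Theorem \ref{thm:outer}(a) otherwise. By Lemma \ref{lem:inner}, we may replace each of the $N$ subspaces by $m(h,q)$ of its points, and every flag remains blocked.

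For general $k$, take $K\geq 2$ with $Kh\geq k$ and an $\Fq$-linear surjection $\rho:V\to\Fq^k$. The preimages of the flags of $\Fq^k$ are $\Phi(k)$ flags of $V$, and $\Phi(k)\beta^N<1$. Restricting the union bound in the proof of Theorem \ref{thm:outer}(a) to these flags, and applying Lemma \ref{lem:inner} again, we find at most $N\cdot m(h,q)$ points blocking all of them. Their nonzero images under $\rho$ block every flag of $\Fq^k$.

The last inequality is the case $h=2$.
\end{proof}

\subsection{Relation to Earlier Work}

The proofs are now complete. We close by connecting them with the formulations and the arguments in the literature.

\begin{remark}\label{rem:codes}
In \cite[Section 3]{ABN}, outer minimality is shown to be equivalent to the following property: if $c\neq 0$ and $c'$ are codewords and $c_i'=\lambda_ic_i$ with $\lambda_i\in\Fq$ for all $i\in[N]$, then $c'\in\Fq c$. We check directly that the codes of Definition \ref{def:outer} have it. Write $c_i=x\cdot v_i$ and $c'_i=y\cdot v_i$, fix a nonzero $\Fq$-linear map $\tau:\FQ\to\Fq$, and put $f(v):=\tau(x\cdot v)$ and $g(v):=\tau(y\cdot v)$. On $\FQ v_i$ we have $g=\lambda_if$. Thus $g$ vanishes on $\ker f\cap\bigcup_i\FQ v_i$, which spans the hyperplane $\ker f$. So $g=\lambda f$ for some $\lambda\in\Fq$, and this forces $y=\lambda x$.

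It also follows that concatenation with minimal inner codes gives a minimal code. Indeed, if the support of the concatenated word of $c'$ lies in that of $c$, then the minimality of the inner codes yields $c'_i\in\Fq c_i$ for every $i$.
\end{remark}

\begin{remark}
Put $L:=\log_q\bigl(q^4/(q^3-q+1)\bigr)$. In \cite[Theorem 1.3]{BDGP} the bound appears without rounding, as $m(k,q)\leq 2k(q+1)/L$. This form follows too. For $q\geq 3$ and $h=2$ we have $\Phi(k)<q^{2k-2}<q^{2k}\beta$. Hence $N=\lfloor 2k/L\rfloor$ satisfies $\Phi(k)\beta^N<1$, which is all that the proof of Theorem \ref{thm:m} uses. For $q=2$, the choice $h=1$ gives $m(k,2)\leq 2k/\log_2(4/3)<6k/L$, because $(4/3)^3>16/7$.
\end{remark}

\begin{remark}
The proof in \cite{ABN} starts from the correspondence between strong blocking sets and minimal codes, identifies field reduction with concatenation with a simplex code, and derives the characterization by codewords \cite[Theorems 2.1 and 3.5, Proposition 3.9]{ABN}. It then enumerates the offending pairs of codewords by weight, counts the codes containing each pair, and estimates the resulting inequality. The obstructions are essentially the same as ours: in the notation of Remark \ref{rem:codes}, a pair $(c,c')$ corresponds to the $q$ hyperplanes $(y-\lambda x)^\perp$ with $\lambda\in\Fq$. Lemma \ref{lem:pencil} produces these hyperplanes without passing through codes, after which \eqref{eq:ABN} needs only the counts \eqref{eq:flags} and \eqref{eq:X}.

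The proof in \cite{BDGP}, which is designed for arbitrary codimension, passes to affine blocking sets, counts the subspaces disjoint from a given affine subspace, and bounds the resulting ratio of Gaussian coefficients \cite[Lemmas 1.2, 2.3, 2.6 and 3.1]{BDGP}. For strong blocking sets it uses unrestricted random lines, so it corresponds to $h=2$ and does not produce $\FQ$-linear outer codes. Lemma \ref{lem:pencil} replaces these computations and treats all $h$ at once.
\end{remark}

\end{document}
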